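\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\first}{first}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ch}{\curvearrowright}
\newcommand{\MSOch}{\MSO_{\mathrm{ch}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cprod}[2]{\overleftarrow{\textstyle\prod}_{#1\sqsubset #2}\,}
\newcommand{\ov}{\overline}

\begin{document}
\title{Weighted Operator Precedence Languages\\ over Non-commutative Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Weighted OPL over Non-commutative Semirings}
\institute{}
\maketitle

\begin{abstract}
Weighted operator precedence automata (wOPA) are known to be equivalent to a
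restricted weighted MSO logic if the semiring is commutative or if pop
transitions carry no weights. Droste, D\"uck, Mandrioli, and Pradella asked for
a B\"uchi theorem and a Nivat theorem without these hypotheses. We prove both,
for all wOPA over all semirings. Our logic has one additional quantifier. Some
addition is necessary: even without its restrictions, the original logic misses
behaviors of wOPA. We then replace commutativity by a much weaker condition
under which the original logic does suffice. This condition is also necessary
for right Noetherian semirings and for semirings of finite subsets of groups.
In particular, a division ring qualifies if and only if its finitely generated
division subrings are finite-dimensional over their centers.
\end{abstract}

\section{Introduction}
This paper continues two lines of research on finite automata.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
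\item The first describes languages by logic. Its model is the equivalence of
finite automata and monadic second order (MSO) logic, due to B\"uchi
\cite{Bue60} and, independently, Elgot and Trakhtenbrot.
\item The second, begun by Sch\"utzenberger \cite{Sch61}, evaluates words in a
semiring. Droste and Gastin \cite{DG07} connected it with the first by showing
that weighted automata correspond to a restricted weighted MSO logic.
\end{itemize}
Both have been carried over to visibly pushdown languages \cite{AM09,Mat10}.
Floyd's \emph{operator precedence languages (OPL)} \cite{Floyd63} form a larger
family, in which a relation between letters determines the syntax tree of a
word. They too have an automaton model and an MSO characterization
\cite{LMPP15}.

Droste, D\"uck, Mandrioli, and Pradella \cite{DDMP} introduced \emph{weighted
operator precedence automata (wOPA)} and a logic $\MSO(\K)$ for them. Their main
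theorem says that the restricted sentences of this logic describe exactly the
wOPA whose pops all have weight $1$, and that they describe all wOPA if the
semiring $\K$ is commutative. The difficulty in the general case is that a wOPA
may pop arbitrarily often between two letters, and it then meets earlier
positions in reverse order. The conclusion of \cite{DDMP} poses the problem of
finding a logic and a Nivat theorem for arbitrary wOPA over arbitrary semirings.
We know of no earlier solution. A related difficulty for unranked trees was
overcome in \cite{DHV15} by changing the behavior of the automata; here the
behavior stays as it is.

We obtain the following results.
\begin{itemize}\renewcommand{\labelitemi}{$\bullet$}
\item A Nivat theorem and a B\"uchi theorem for \emph{all} wOPA over \emph{all}
semirings (Theorem~\ref{thm:main}). The logic extends $\MSO(\K)$ by a product
over the subtrees that end at a given position.
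\item No fragment of $\MSO(\K)$ could have solved the problem. Over the semiring
of finite languages, some wOPA is equivalent to no sentence of $\MSO(\K)$,
however deeply products and sums are nested (Theorem~\ref{thm:mirror}).
\item The theorem of \cite{DDMP} remains true with its original logic if
``commutative'' is weakened to \emph{deferrable}. This covers matrices over
commutative semirings, locally finite semirings, finite-dimensional algebras,
and Engel rings. For right Noetherian semirings and for the semirings $\Fin(G)$
and $\mathbb N[G]$ of a group $G$, the condition is necessary. It is then also
equivalent to closure of the recognizable word series under reversal, and under
Hadamard product. For general semirings these closure properties are too weak
(Theorem~\ref{thm:semirings}).
\item For algebras over an infinite field, a set of identities can replace
commutativity if and only if it implies an Engel identity
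(Theorem~\ref{thm:engel}).
\end{itemize}
Our quantifier is a guarded form of the right-to-left product on words. That
product, and its use for mirror images, can be found in Nevatia and Monmege
\cite{NM23}, who also consider one-directional first-order fragments.
Lemma~\ref{lem:prenex} adapts the prenex form of for-transducers \cite{Boj18}.
The translations between automata and logic follow the pattern of
\cite{DG07,DDMP}, and Proposition~\ref{prop:defer} generalizes the idea of
\cite{DDMP} of paying for a pop in advance.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\K=(K,+,\cdot,0,1)$ is a semiring and alphabets are finite. We
write $w^R$ for the mirror image of $w$, and $[w]=\{1,\dots,|w|\}$. For a monoid
$H$, the semiring $\Fin(H)$ consists of the finite subsets of $H$, with union
and elementwise product. A \emph{word series} $\Sigma^*\to K$ is
\emph{recognizable} if it has the form $w\mapsto\lambda\mu(w)\gamma$ for a
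morphism $\mu:\Sigma^*\to K^{d\times d}$, a row $\lambda$, and a column
$\gamma$. The value on the empty word is irrelevant for this. The pointwise
(Hadamard) product of series is denoted by $\odot$.

An \emph{OP alphabet} $(\Sigma,M)$ assigns to each ordered pair of letters at
most one of the relations $\lessdot,\doteq,\gtrdot$. The end marker satisfies
$\#\lessdot a\gtrdot\#$ for all $a\in\Sigma$. Let $w=a_1\dots a_n$ and
$a_0=a_{n+1}=\#$. We write $i\to j$ for ``$j=i+1$ or $i\ch j$'', where the
\emph{chain relation} $\ch$ is defined inductively: $i\ch j$ if there are
$i=k_1\to k_2\to\dots\to k_m=j$, $m\ge3$, with
$a_{k_1}\lessdot a_{k_2}\doteq\dots\doteq a_{k_{m-1}}\gtrdot a_{k_m}$.
The set $(\Sigma,M)^+$ consists of the nonempty words with $0\ch n+1$. A
\emph{series} is a map $(\Sigma,M)^+\to K$.

A \emph{wOPA} $\mathcal A$ has a finite state set $Q$, sets $I,F\subseteq Q$ of
initial and final states, and three kinds of transitions, each with a weight
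$\wt(t)\in K$. Its stack entries are pairs $[a,p]\in\Sigma\times Q$. Let $q$ be
the current state, $a$ the top letter ($\#$ if the stack is empty), and $b$ the
next input symbol. The automaton moves to a state $r$ as follows.
\begin{itemize}
\item If $a\lessdot b$, a \emph{push} $(q,b,r)$ reads $b$ and puts $[b,q]$ on
the stack.
\item If $a\doteq b$, a \emph{shift} $(q,b,r)$ reads $b$ and turns the top entry
$[a,p]$ into $[b,p]$.
\item If $a\gtrdot b$, a \emph{pop} $(q,p,r)$ deletes the top entry $[a,p]$ and
reads nothing.
\end{itemize}
An accepting run on $w$ leads from $I$ to $F$, reads all of $w$, and begins and
ends with an empty stack. Its weight is the product of the weights of its moves,
in their temporal order. The behavior $\sem{\mathcal A}(w)$ is the sum of the
weights of the accepting runs. Behaviors of wOPA are called \emph{regular}. If
all pops have weight $1$, then $\mathcal A$ is an \emph{rwOPA} and its behavior
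is \emph{strictly regular}. Unweighted automata (OPA) accept the OPL.

\emph{Boolean formulas} are MSO formulas with the atoms $\Lab_a(x)$, $x\le y$,
$x\ch y$, and $x\in X$. As in \cite{LMPP15}, their quantifiers also reach the
end markers.

\begin{theorem}[\cite{LMPP15}]\label{thm:LMPP}
A language $L\subseteq(\Sigma,M)^+$ is an OPL iff it is MSO-definable iff a
deterministic OPA accepts it.
\end{theorem}

A map $h:\Gamma\to\Sigma$ gives an OP alphabet $(\Gamma,h^{-1}(M))$, in which
two letters are related as their images are. For a series $S$ over it, put
$h(S)(w)=\sum_{h(w')=w}S(w')$. The series $S\cap L$ equals $S$ on $L$ and $0$
elsewhere.

\begin{proposition}[{\cite[Sect.~3]{DDMP}}]\label{prop:closure}
Over any semiring, the regular series and the strictly regular series are each
closed under sums, under $S\mapsto S\cap L$ for an OPL $L$, and under
$S\mapsto h(S)$.
\end{proposition}

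The sequence of pushes, shifts, and pops depends only on $w$. We call it the
\emph{parse} of $w$. The parse is in \emph{stage} $(i,j)$ if the top letter
comes from position $i$ (with $i=0$ for the empty stack) and $j$ is the next
input position. Reading $j$ leads to stage $(j,j+1)$. A pop from stage $(v,j)$
\emph{removes} position $v$. No position is removed twice. We need the
following form of the usual correspondence between chains and pops.

\begin{lemma}\label{lem:stages}
The stages of the parse of $w\in(\Sigma,M)^+$ are the pairs $(i,j)$ with
$i\to j$. They occur by increasing $j$ and, for equal $j$, by decreasing $i$.
Those entered by a pop are the pairs with $i\ch j$.
\end{lemma}
\begin{proof}
We claim that if $i\ch j$, then from stage $(i,i+1)$ the parse reaches $(i,j)$,
passing only through stages $(i',j')$ with $i'\to j'$, and leaves the initial
stack untouched. Use induction on $j-i$, and let $k_1,\dots,k_m$ witness
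$i\ch j$. By induction, the parse gets from $(k_s,k_s+1)$ to $(k_s,k_{s+1})$.
There it pushes if $s=1$, shifts if $1<s<m-1$, and pops if $s=m-1$. This proves
the claim.

For $0\ch n+1$, the claim covers the whole parse. In particular all $(i,i+1)$
occur, and hence all chains occur. Finally, a reading move increases $j$ and
enters a stage with $j=i+1$, whereas a pop keeps $j$, decreases $i$, and enters
a stage with $j>i+1$. \qed
\end{proof}

Consider the pop entering a stage $(i,j)$. By the lemma, it removes the position
\[\rem(i,j)=\min\{v>i\mid v\to j\}.\]
The deleted entry was created when $i$ was last on top, that is, by the push
reading
\[\first(i,j)=\max\{z<j\mid i\to z\}.\]
Both functions are first-order definable.

We call an OP alphabet \emph{linear} if $a\lessdot b$ for all letters $a,b$.
Then $i\ch j$ just means $i<n$ and $j=n+1$. Hence boolean formulas are ordinary
MSO formulas on words, and the OPL are the regular languages of nonempty words.

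\begin{lemma}\label{lem:linear}
Over a linear OP alphabet, the strictly regular series are the restrictions of
the recognizable word series to nonempty words.
\end{lemma}
\begin{proof}
A run consists of pushes $(p_{i-1},a_i,p_i)$, followed by pops
$(r_i,p_{i-1},r_{i-1})$ for $i=n,\dots,1$, where $r_n=p_n$. If the pops have
weight $1$, this is a run of a weighted word automaton through the states
$(p_i,r_i)$, from $I\times F$ to the diagonal. Conversely, take a word automaton
whose initial and final weights have been moved onto its first and last
transitions. Regard its transitions as pushes and add all pops $(q,p,q)$. \qed
\end{proof}

\section{A Nivat Theorem}\label{sec:nivat}
Nivat's theorem \cite{Niv68} decomposes a transduction into a projection, a
language, and a morphism. For wOPA, the role of the morphism is played by the
following series.

\begin{definition}
Let $f,g$ map the letters of an OP alphabet to $K$. The \emph{elementary series}
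$\langle f,g\rangle$ sends $a_1\dots a_n$ to the product, over the moves of the
parse in their order, of $f(a_j)$ for the move reading $j$ and $g(a_v)$ for the
pop removing $v$.
\end{definition}

\begin{theorem}\label{thm:nivat}
A series $S:(\Sigma,M)^+\to K$ is regular iff $S=h(\langle f,g\rangle\cap L)$
for an alphabet $\Gamma$, maps $h:\Gamma\to\Sigma$ and $f,g:\Gamma\to K$, and an
OPL $L$ over $(\Gamma,h^{-1}(M))$. The language $L$ can be chosen first-order
definable. The strictly regular series correspond to the case $g\equiv1$.
\end{theorem}
\begin{proof}
Let $\mathcal D$ be a deterministic OPA for $L$. We build a wOPA with states
$(q,c)$, where $q$ is a state of $\mathcal D$ and $c\in\Gamma\cup\{\#\}$ records
the top letter of $\mathcal D$. A push or shift $(q,d,r)$ of $\mathcal D$ gives
transitions $((q,c),h(d),(r,d))$ of the same kind, with weight $f(d)$. A pop
$(q,p,r)$ gives pops $((q,c),(p,d),(r,d))$, $c\in\Gamma$, with weight $g(c)$.
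The initial and final states are those of $\mathcal D$, paired with $\#$. The
accepting runs on $w$ correspond bijectively to the words
$w'\in L\cap h^{-1}(w)$, and the run for $w'$ has weight
$\langle f,g\rangle(w')$.

Conversely, let $S=\sem{\mathcal A}$. Let $\Gamma$ consist of the pairs $(t,t')$
in which $t$ is a push or shift transition, tagged with its kind, and $t'$ is a
pop transition or $\bot$. Let $h(t,t')$ be the letter read by $t$. Put
$f(t,t')=\wt(t)$ and $g(t,t')=\wt(t')$, where $\wt(\bot)=1$. We encode an
accepting run by writing at each position the transition that reads it and the
transition that removes it, or $\bot$ if it is never removed. Each move is
recorded exactly once. So the encoding is injective, and $\langle f,g\rangle$
maps it to the weight of the run.

It remains to define the set $L$ of encodings. Name each move by the stage it
enters. By Lemma~\ref{lem:stages}, the order of the moves, their kinds, and the
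positions recording them are first-order definable. A word belongs to $L$ iff
\begin{enumerate}[(a)]
\item the kinds of the recorded transitions and the occurrences of $\bot$ agree
with the parse;
\item the first move starts in $I$, the last one ends in $F$, and each further
move starts in the state in which its predecessor ends;
\item the middle component of the pop entering $(i,j)$ is the source state of
the push recorded at $\first(i,j)$.
\end{enumerate}
These conditions are first-order, so $L$ is an OPL by Theorem~\ref{thm:LMPP}.
In both constructions, $g\equiv1$ corresponds to pops of weight $1$. \qed
\end{proof}

\section{Weighted MSO-Logic with Chain Products}\label{sec:logic}
The formulas of $\MSO(\K)$ \cite{DDMP} are given by
\[\varphi::=\beta\mid k\mid\varphi\oplus\varphi\mid\varphi\otimes\varphi\mid
\textstyle\bigoplus_x\varphi\mid\bigoplus_X\varphi\mid\prod_x\varphi,\]
where $\beta$ is boolean and $k\in K$. Boolean formulas have the value $0$ or
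$1$, and $\oplus,\otimes$ are the semiring operations. The quantifiers
$\bigoplus_x$ and $\bigoplus_X$ sum over the elements and the subsets of $[w]$,
and $\prod_x$ multiplies over $[w]$ from left to right. For a finite set
$\mathcal V$ containing the free variables of $\varphi$, a word with an
assignment $\sigma$ is encoded over $\Sigma\times\{0,1\}^{\mathcal V}$, with the
precedences of $\Sigma$. This gives a series $\sem\varphi_{\mathcal V}$, which
is $0$ on invalid encodings. The valid encodings form an OPL.

\begin{definition}
The logic $\MSOch(\K)$ extends $\MSO(\K)$ by the \emph{chain product}
$\cprod xy\varphi$, which binds $x$ and leaves $y$ free. If $i_1>\dots>i_r$ are
the positions $i\in[w]$ with $i-1\ch\sigma(y)+1$, then
\[\sem{\cprod xy\varphi}(w,\sigma)=
\sem\varphi(w,\sigma[x\to i_1])\cdots\sem\varphi(w,\sigma[x\to i_r]).\]
The empty product is $1$.
\end{definition}
Thus $[x,y]$ ranges over the frontiers of the subtrees ending at $y$, from the
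smallest to the largest.

A formula is \emph{almost boolean} if it is built from boolean formulas and
constants with $\oplus$ and $\otimes$. By an immediate induction, such a formula
takes finitely many values, each on an MSO-definable set.

\begin{definition}
The \emph{$\prod$-restricted} formulas are built with
$\oplus,\otimes,\bigoplus_x,\bigoplus_X$ from the formulas
\[\varphi,\qquad\textstyle\prod_y\varphi,\qquad
\prod_y\big(\varphi\otimes\cprod xy\psi\big)
\qquad(\varphi,\psi\text{ almost boolean}).\]
Such a formula is \emph{restricted} if, in each subformula
$\theta\otimes\theta'$, either $\theta$ is almost boolean or all constants of
$\theta$ commute with all constants of $\theta'$.
\end{definition}
For formulas without chain products, these are the notions of \cite{DDMP}.

\begin{example}\label{ex:mirror}
Take the linear OP alphabet $\Sigma=\{a,b\}$ and $\K=\Fin(\Sigma^*)$. The series
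$\mathrm{Mir}(w)=\{w^R\}$ is regular, since it equals $\langle1,g\rangle$ for
$g(c)=\{c\}$. It is defined by the restricted sentence
\[\textstyle\prod_y\Big(1\otimes\cprod xy\big((\Lab_a(x)\otimes\{a\})\oplus
(\Lab_b(x)\otimes\{b\})\big)\Big).\]
\end{example}

We now show that $\mathrm{Mir}$ cannot be defined without the new quantifier.
The series used in \cite{DDMP} to separate wOPA from rwOPA has the values
$\{a^nba^n\}$. It would not serve here, as it is a Hadamard product of strictly
regular series.

\begin{lemma}\label{lem:prenex}
In the setting of Example~\ref{ex:mirror}, let $\varphi$ be any formula of
$\MSO(\K)$. The condition $\sem\varphi(w,\sigma)\ne\emptyset$ is MSO-definable.
Moreover, there are $k\ge1$ and a map $o(w,\sigma,\vec i)\in\Sigma^*$,
$\vec i\in[w]^k$, with finitely many values and MSO-definable fibers, that has
the following property. If $|w|\ge2$ and $\sem\varphi(w,\sigma)\ne\emptyset$,
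then the concatenation of the words $o(w,\sigma,\vec i)$, in lexicographic order
of $\vec i$, lies in $\sem\varphi(w,\sigma)$.
\end{lemma}
\begin{proof}
For nonemptiness, translate $\oplus,\otimes,\bigoplus,\prod$ into
$\vee,\wedge,\exists,\forall$. We construct $o$ by induction. Note that $k$ can
be increased by appending a coordinate and producing $\varepsilon$ unless this
coordinate is $1$.

For a boolean formula or a constant, produce a fixed suitable word at position
$1$ and $\varepsilon$ elsewhere. For $\oplus$, use the first summand if its
value is nonempty, and the second one otherwise. For $\bigoplus_x$ and
$\bigoplus_X$, substitute the least position, or the lexicographically least
set, that gives a nonempty value; this choice is MSO-definable. For $\otimes$,
prepend a coordinate whose values $1$ and $2$ select the two factors, while all
other values produce $\varepsilon$. For $\prod_x$, prepend $x$ as a coordinate.
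\qed
\end{proof}

\begin{theorem}\label{thm:mirror}
No sentence of $\MSO(\K)$, restricted or not, defines the regular series
$\mathrm{Mir}$.
\end{theorem}
\begin{proof}
Suppose that some sentence does. Lemma~\ref{lem:prenex} gives $k$ and $o$ such
that $w^R$ is the lexicographic concatenation of the $o(w,\vec i)$ whenever
$|w|\ge2$. Let $B$ bound the lengths of the values of $o$. Call $\vec i$
\emph{productive} if $o(w,\vec i)\neq\varepsilon$. There are at most $|w|$
productive tuples.

By B\"uchi's theorem, there is a morphism from $(\Sigma\times\{0,1\}^k)^*$ to a
finite monoid such that $o(w,\vec i)$ depends only on the image of $w$ marked
with $\vec i$. Choose two different unmarked words of equal length with the same
image. Raising them to a suitable power gives words $p\ne q$, of a common length
$\ell$, with the same idempotent image $e$. We view words in $\{p,q\}^m$ as
sequences of $m$ \emph{blocks}. A tuple \emph{marks} the blocks containing its
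coordinates. A \emph{gap} is a maximal nonempty run of unmarked blocks.

\emph{A productive tuple has at most two gaps.} Otherwise the marked word is
$U_0G_1U_1G_2U_2G_3U_3$, where the $G_i$ are gaps and both $U_1$ and $U_2$
contain marks. Let $u_i$ be $U_i$ without marks, and consider the word
$u_0\,p\,(u_1p)^r(u_2p)^ru_3$. Restore the marks in $u_0$, in $u_3$, in any one
copy of $u_1$, and in any one copy of $u_2$. Since $e$ is idempotent, the image
is that of the original marked word. So a word of length $O(r)$ has $r^2$
productive tuples, which is impossible for large $r$.

Now let $w_0=p^m$ and $w_j=p^{j-1}qp^{m-j}$ for $k<j\le m-k$. Suppose
$o(w_j,\vec i)\ne o(w_0,\vec i)$. Then $\vec i$ marks block $j$ and is
productive in one of the two words. The run of marked blocks around $j$ has at
most $k$ blocks, so it has a gap on either side. There is no further gap. Hence
each coordinate of $\vec i$ has one of the forms
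\[c,\qquad m\ell-c,\qquad j\ell+c\qquad(|c|\le k\ell).\]
Let $T$ be the set of $k$-tuples of such expressions; its size does not depend
on $m$. For $t\in T$, the tuple $t(j)\in\mathbb Z^k$ is lexicographically
nondecreasing in $j$. Therefore
\[\pi_t(j)=\sum_{\vec i<_{\mathrm{lex}}t(j)}|o(w_0,\vec i)|\]
is nondecreasing in $j$.

We have shown that $w_j^R$ arises from $w_0^R$ by at most $|T|$ replacements.
Each exchanges two words of length at most $B$, at some offset $\pi_t(j)$. The
word $w_j^R$ contains $q^Rp^R$ at offset $(m-j)\ell$. This factor does not have
period $\ell$, so it does not occur in $w_0^R$ and must meet the site of a
replacement. The replacements displace letters by at most $|T|B$. Hence, for
some $t\in T$,
\[|\pi_t(j)-(m-j)\ell|\le D,\qquad\text{where } D=2\ell+(|T|+1)B.\]
If the same $t$ serves for $j<j'$, then
$(m-j)\ell-D\le\pi_t(j)\le\pi_t(j')\le(m-j')\ell+D$, and so $j'-j\le2D$. It
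follows that $m-2k\le|T|(2D+1)$, which fails for large $m$. \qed
\end{proof}

\section{Characterization of Regular Series}\label{sec:char}
\begin{lemma}[Closure under restricted products]\label{lem:prod}
Let $\chi=\prod_y(\varphi\otimes\cprod xy\psi)$, where $\varphi$ and $\psi$ are
almost boolean. Then $\sem\chi_{\mathcal V}$ is regular. For $\psi=1$ it is
strictly regular.
\end{lemma}
\begin{proof}
We may assume $x,y\notin\mathcal V$. Let $C$ be the finite set of values of
$\varphi$, and let $C'$ consist of $1$ and the values of $\psi$. Extend the
alphabet by two components from $C$ and $C'$. Let $h$ forget them, and let $f$
and $g$ return them. Let $L$ consist of the extensions of valid words
$(w,\sigma)$ in which each position $v$ carries
\begin{itemize}
\item the first component $\sem\varphi(w,\sigma[y\to v])$, and
\item the second component $\sem\psi(w,\sigma[x\to i+1,\,y\to j-1])$ if
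$v=\rem(i,j)$ for a chain $i\ch j$, and $1$ if there is no such chain.
\end{itemize}
There is at most one such chain, because $v$ is removed at most once. So each
valid word has exactly one extension $w'\in L$. The fibers of $\varphi$ and
$\psi$ are MSO-definable, and hence $L$ is an OPL.

By Lemma~\ref{lem:stages}, the move reading a position $v$ is followed by the
pops for the chains $i\ch v+1$, by decreasing $i$, and then by the next reading
move, if any. These moves contribute to $\langle f,g\rangle(w')$ exactly the
value of $\varphi\otimes\cprod xy\psi$ at $y=v$. Thus
$\sem\chi_{\mathcal V}=h(\langle f,g\rangle\cap L)$, and
Theorem~\ref{thm:nivat} applies. \qed
\end{proof}

\begin{proposition}\label{prop:toaut}
For each restricted formula $\theta$ of $\MSOch(\K)$, the series
$\sem\theta_{\mathcal V}$ is regular. It is strictly regular if $\theta$ has no
chain product.
\end{proposition}
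\begin{proof}
We use induction on $\theta$, for all $\mathcal V$ and all semirings at once.
Applying the statement to the subsemiring generated by the constants of
$\theta$ shows that the weights of the automaton can be taken from that
subsemiring.

First, if $S$ is (strictly) regular, then so is $kS$ for $k\in K$. Indeed, in
the decomposition of Theorem~\ref{thm:nivat}, use new copies of the letters at
the first position and multiply their $f$-values by $k$ from the left. Now let
$\varphi$ be almost boolean, and let $L_k$ be the OPL of valid words on which it
has the value $k$. Then
\[\sem\varphi_{\mathcal V}\odot S=\textstyle\sum_k k\,(S\cap L_k)\]
is (strictly) regular by Proposition~\ref{prop:closure}. This settles almost
boolean formulas (take $S\equiv1$), and also $\otimes$ with an almost boolean
left operand.

In the other case of $\theta\otimes\theta'$, the constants of the operands
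commute. Then the weights of an automaton for $\theta$ commute with those of an
automaton for $\theta'$. Both automata follow the same parse. So their direct
product, with the weights multiplied move by move, recognizes the Hadamard
product.

The connective $\oplus$ is a sum of series, and $\bigoplus_x$, $\bigoplus_X$ are
projections that forget one component of the alphabet. They are covered by
Proposition~\ref{prop:closure}. Products are covered by Lemma~\ref{lem:prod},
since $\prod_y\varphi$ is the case $\psi=1$. \qed
\end{proof}

\begin{proposition}\label{prop:tologic}
Each regular series is defined by a restricted sentence
\[\textstyle\bigoplus_{X_1}\cdots\bigoplus_{X_m}\Big(\beta\otimes
\prod_y\big(\varphi\otimes\cprod xy\psi\big)\Big)\]
whose boolean subformulas are all first-order. For a strictly regular series,
the chain product can be omitted.
\end{proposition}
\begin{proof}
Write the series as $h(\langle f,g\rangle\cap L)$, with $L$ first-order
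definable over $\Gamma=\{1,\dots,m\}$. Let $\beta$ say that the sets $X_c$
partition $[w]$ and spell a word $w'\in L$ with $h(w')=w$. Using finite sums,
put
\[\varphi=\bigoplus_{c\in\Gamma}\big((y\in X_c)\otimes f(c)\big),\qquad
\psi=\bigoplus_{c\in\Gamma}\big((\rem(x-1,y+1)\in X_c)\otimes g(c)\big).\]
If $\beta$ holds, then by Lemma~\ref{lem:stages} the product over $y$ equals
$\langle f,g\rangle(w')$. The sums over the $X_c$ visit each
$w'\in L\cap h^{-1}(w)$ once. If $g\equiv1$, the chain product has the value
$1$. \qed
\end{proof}

Together with Theorem~\ref{thm:nivat}, these two propositions give our first
main result.

\begin{theorem}\label{thm:main}
Let $\K$ be any semiring and $S:(\Sigma,M)^+\to K$. The following are
equivalent:
\begin{enumerate}[(i)]
\item $S=\sem{\mathcal A}$ for a wOPA $\mathcal A$.
\item $S=h(\langle f,g\rangle\cap L)$ for an elementary series
$\langle f,g\rangle$, an OPL $L$, and a map $h$ as in Theorem~\ref{thm:nivat}.
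\item $S=\sem\theta$ for a restricted sentence $\theta$ of $\MSOch(\K)$.
\end{enumerate}
\end{theorem}

The same propositions recover the result of \cite{DDMP} that the restricted
sentences of $\MSO(\K)$ define exactly the strictly regular series.

\begin{remark}
The Nivat theorem of \cite{DDMP} for rwOPA uses one-state automata where we use
elementary series. That form does not extend to wOPA. A one-state wOPA has a
single pop weight $k$, so such a decomposition would give
$\mathrm{Mir}(w)=S'(w)k^{|w|}$ with $S'$ strictly regular. The words $w=a$ and
$w=b$ force $k=\{\varepsilon\}$. Then $\mathrm{Mir}$ would be strictly regular,
contrary to Theorem~\ref{thm:mirror}.
\end{remark}

\section{Elimination of Pop Weights}\label{sec:elim}
Call $\K$ \emph{pop-free} if, over every OP alphabet, every regular series is
strictly regular. These are exactly the semirings over which the restricted
sentences of $\MSO(\K)$ describe all wOPA. By \cite{DDMP}, commutative semirings
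are pop-free. In this section we investigate which other semirings are.

\begin{definition}
A morphism $x\mapsto\bar x$ from a free monoid $\Delta^*$, $\Delta$ finite, to
$(K,\cdot)$ is \emph{deferrable} if there are a finite set $Y\subseteq\Delta^*$,
a morphism $\eta$ from $\Delta^*$ to a finite monoid, and coefficients
$\kappa(y,x,e)\in K$ such that
\begin{equation}\label{eq:defer}
\bar x\,\bar v=\sum_{y\in Y}\bar y\,\bar v\,\kappa(y,x,\eta(v))
\qquad\text{for all }x,v\in\Delta^*.
\end{equation}
The semiring $\K$ is \emph{deferrable} if, for each finite $A\subseteq K$, there
is a deferrable morphism such that each element of $A$ is a finite sum of
elements $\bar x$.
\end{definition}
So a long factor can be replaced by short ones, at the cost of corrections that
are deferred to the right end of the product. In a commutative semiring one can
take $Y=\{\varepsilon\}$ and $\kappa(\varepsilon,x,e)=\bar x$.

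\begin{proposition}\label{prop:defer}
Let $\K$ be deferrable. If $S_1$ and $S_2$ are regular, then $S_1\odot S_2$ is
strictly regular. In particular (take $S_2\equiv1$), $\K$ is pop-free.
\end{proposition}
\begin{proof}
Take wOPA for $S_1$ and $S_2$, and write all their weights as sums of elements
$\bar x$, for one deferrable morphism. By distributivity, $S_1(w)S_2(w)$ is a
sum over the pairs of accepting runs on $w$, together with a choice of one
summand for each move. Encode these objects as in the proof of
Theorem~\ref{thm:nivat}, recording each choice next to its transition. This
gives $\Gamma$, $h$, an OPL $L$, and maps $f_1,g_1,f_2,g_2:\Gamma\to\Delta^*$
with
\[S_1\odot S_2=h(U\cap L),\qquad
U=\langle\bar f_1,\bar g_1\rangle\odot\langle\bar f_2,\bar g_2\rangle.\]
By Proposition~\ref{prop:closure}, it suffices to show that $U$ is strictly
regular. Adding words with coefficient $0$, we may assume that $Y$ contains
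$\varepsilon$ and all $g_i(c)$.

Fix an input $w$. For $i=1,2$, let $u^i_\tau\in\Delta^*$ be the concatenation of
the words $f_i(c)$ and $g_i(c)$ belonging to the first $\tau$ moves of the
parse. At the final time $\tau$ we have $U(w)=\ov{u^1_\tau u^2_\tau}$.

\emph{The machine.} We first describe a machine that keeps a stack of
\emph{frames} $\mathbf y=(y^1,y^2)\in Y^2$. It always has one frame more than
the parse has stack entries. We write its stack $s$ with the top on the left,
and let $s^i$ be the concatenation of the $i$-th components. Intuitively, $s^i$
is a placeholder for the part of the $i$-th product that is still to come. The
machine starts with any single frame $\mathbf y$, with initial weight
$\ov{y^1y^2}$. It accepts if it ends with the single frame
$(\varepsilon,\varepsilon)$. At time $\tau$, with stack $\mathbf y\,t$, it moves
as follows.
\begin{itemize}
\item If the parse pushes $d$, the machine passes to any stack
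$\mathbf p\,\mathbf z\,t$. Put $x^i=f_i(d)\,p^iz^i$.
\item If the parse shifts $d$, the machine passes to any stack $\mathbf p\,t$.
Put $x^i=f_i(d)\,p^i$.
\item If the parse pops the letter $c$, the machine requires
$\mathbf y=(g_1(c),g_2(c))$ and passes to $t$.
\end{itemize}
Pops have weight $1$. Pushes and shifts have weight
\[k=\kappa\big(y^1,x^1,\eta(t^1u^2_\tau y^2t^2)\big)\cdot
\kappa\big(y^2,x^2,\eta(t^2)\big).\]

\emph{Correctness.} Let $b_\tau(s)$ be the total weight of the accepting
continuations from stack $s$ at time $\tau$. We show by backward induction on
$\tau$ that
\begin{equation}\label{eq:inv}
U(w)=\sum_s\ov{u^1_\tau s^1u^2_\tau s^2}\;b_\tau(s).
\end{equation}
At the final time, only $s=(\varepsilon,\varepsilon)$ contributes, and
\eqref{eq:inv} holds. A pop transfers $g_i(c)$ from the start of $s^i$ to the
end of $u^i$, so the right-hand side is the same before and after it. Consider
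a push or a shift. Applying \eqref{eq:defer} first to $x^2$ and then to $x^1$
gives
\[\ov{u^1_\tau x^1t^1u^2_\tau x^2t^2}=
\sum_{\mathbf y\in Y^2}\ov{u^1_\tau y^1t^1u^2_\tau y^2t^2}\;k.\]
The left-hand side is $\ov{u^1_{\tau+1}s'^1u^2_{\tau+1}s'^2}$, where $s'$ is the
new stack. Multiply on the right by $b_{\tau+1}(s')$ and sum over $s'$. This
turns \eqref{eq:inv} for $\tau+1$ into \eqref{eq:inv} for $\tau$. For $\tau=0$,
equation~\eqref{eq:inv} says that the machine computes $U(w)$.

\emph{The rwOPA.} When the stack of frames is $\mathbf y\,t$, the state of the
rwOPA consists of
\begin{enumerate}[(a)]
\item the frame $\mathbf y$ and the element $\eta(u^2_\tau)$, and
\item the top letter of the parse, the top frame of $t$ (if any), $\eta(t^1)$,
and $\eta(t^2)$.
\end{enumerate}
For a push or shift, the source state, the letter, and the target state
determine the move of the machine and its weight $k$. At a pop, the new data~(a)
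are computed from the current state. The new data~(b) are those of the state
stored by the matching push. Finally, we start in flagged copies of the possible
initial states, and multiply the weights of the pushes leaving them from the
left by the initial weight. No transition enters a flagged state, and pops
ignore flags in stored states. The accepting runs of this rwOPA correspond
bijectively to those of the machine and have the same weights. \qed
\end{proof}

An \emph{Engel identity} is an identity $[\dots[[x,y],y],\dots,y]=0$, where
$[x,y]=xy-yx$. A group is \emph{locally virtually abelian} if each finitely
generated subgroup has an abelian subgroup of finite index.

\begin{proposition}\label{prop:examples}
The semiring $\K$ is deferrable in each of the following cases.
\begin{enumerate}[(a)]
\item Each finite subset of $K$ lies in a subsemiring $R$ that is a finitely
generated module over the center of $R$. This includes locally finite semirings,
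full and triangular matrix semirings over commutative semirings, and
finite-dimensional algebras.
\item $\K=C[G]$ is the group semiring of a locally virtually abelian group over
a commutative semiring $C$.
\item $\K$ is a ring satisfying an Engel identity.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\Delta$ consist of the given finite set and a finite set $Y$ of module
generators of $R$. Each $\bar x$ is a sum $\sum_y\bar y\,\kappa(y,x)$ with
coefficients central in $R$. This gives \eqref{eq:defer} with trivial $\eta$.

(b) A finite subset of $C[G]$ involves finitely many scalars and a finitely
generated subgroup $H$. Let $N$ be an abelian normal subgroup of finite index in
$H$. Let $\Delta$ consist of these scalars and of monoid generators of $H$. Let
$\eta:\Delta^*\to H/N$ ignore the scalars, and let $Y$ consist of words for
representatives of the cosets. Write $\bar x=\bar y\,c\,t$ and $\bar v=c'g$,
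with $y\in Y$, $c,c'\in C$, $t\in N$, and $g\in H$. Then
$\bar x\bar v=\bar y\bar v\cdot c\,g^{-1}tg$, and $g^{-1}tg$ depends only on $x$
and $gN=\eta(v)$.

(c) We use Shirshov's height theorem \cite{Shi57}: if a ring generated by a
finite set $\Delta$ satisfies a multilinear identity of degree $m$ with some
coefficient $1$, then for some $h$ it is additively generated by the products
$u_1^{e_1}\cdots u_h^{e_h}$, where the $u_i$ are words of length at most $m$.
The full linearization of an Engel identity is such an identity. Moreover, the
Engel identity of degree $n$ in $y$ has the form
\[y^nx=\textstyle\sum_{i<n}m_i\,y^ixy^{n-i}\qquad(m_i\in\mathbb Z).\]
Consider $\ov{u_1^{e_1}\cdots u_h^{e_h}}\,\bar v$ with some $e_j\ge n$. Apply
the identity with $y=\bar u_j$ and with $x$ the product of everything to the
right of $\bar u_j^{e_j}$. This lowers $e_j$ and adds right factors that do not
depend on $v$. By repetition we obtain \eqref{eq:defer}, with trivial $\eta$ and
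with $Y$ the set of products whose exponents are all less than $n$. \qed
\end{proof}

We turn to necessary conditions.

\begin{lemma}\label{lem:rank}
Let $x\mapsto\bar x$ be a morphism $\Delta^*\to(K,\cdot)$.
\begin{enumerate}[(a)]
\item If $\K$ is pop-free, there is a finitely generated subsemiring $R$ with
the following property. For each $k\ge1$ there are $d$ and maps
$\phi_j,\psi_j:(\Delta^*)^k\to R$ such that, for all $\vec v$ and $\vec x$,
\begin{equation}\label{eq:rank}
\bar x_k\bar v_k\cdots\bar x_1\bar v_1=
\sum_{j=1}^d\phi_j(\vec v)\,\psi_j(\vec x).
\end{equation}
\item If the recognizable word series over $\K$ are closed under reversal, or
under Hadamard product, then a representation \eqref{eq:rank} exists for $k=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta'$ be a primed copy of $\Delta$.

(a) Take the letters $\Delta\cup\Delta'\cup\{\mathtt[,\mathtt]\}$. Any two
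letters other than $\mathtt]$ are related by $\lessdot$. We put
$\mathtt[\doteq\mathtt]$, and all remaining pairs are related by $\gtrdot$. Let
$f(c)=g(c')=\bar c$ for $c\in\Delta$, and let all other values of $f$ and $g$
be $1$. Write $\tilde v$ for the primed copy of $v^R$. On the word
\[\mathtt[\,\tilde v_1\,\mathtt[\,\tilde v_2\cdots\mathtt[\,\tilde v_k\;\;
x_k\,\mathtt]\,x_{k-1}\,\mathtt]\cdots x_1\,\mathtt]\]
the parse first pushes everything up to the end of $\tilde v_k$. Then, for
$i=k,\dots,1$, it pushes $x_i$, pops $x_i$, pops $\tilde v_i$, shifts
$\mathtt]$, and pops $\mathtt]$. Hence $\langle f,g\rangle$ maps this word to
the left-hand side of \eqref{eq:rank}.

Take an rwOPA for $\langle f,g\rangle$, and let $R$ be generated by its weights.
Classify the accepting runs by the following $3k+1$ states: the state after the
initial pushes and, for each $i$, the state stored by the $i$-th $\mathtt[$ and
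the states just before and after the pops of $\tilde v_i$. Within a class $j$, a
run consists of two parts that can be chosen independently. The first comprises
the initial pushes and the pops of the $\tilde v_i$; its possible choices depend
only on $\vec v$. The second comprises the other moves; its possible choices
depend only on $\vec x$. Since pops have weight $1$, the weight of the run is
the weight of the first part times that of the second. Summing over the choices
of each part gives $\phi_j(\vec v)$ and $\psi_j(\vec x)$.

(b) Morphisms are recognizable. If $\ov{z^R}=\lambda\mu(z)\gamma$ for all $z$,
then $\bar x\bar v=\lambda\mu(v^R)\cdot\mu(x^R)\gamma$. For the Hadamard
product, extend the morphism to $(\Delta\cup\Delta')^*$ in two ways: the first
erases $\Delta'$, and the second erases $\Delta$ and sends $c'$ to $\bar c$.
Their Hadamard product maps $v'x$ to $\bar x\bar v$. A linear representation of
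it gives $\bar x\bar v=\lambda\mu(v')\cdot\mu(x)\gamma$. \qed
\end{proof}

We call $\K$ \emph{right Noetherian} if, for each $d$, all submodules of the
right module $K^d$ are finitely generated. For rings this is the usual notion.

\begin{proposition}\label{prop:converse}
Suppose that each morphism $\Delta^*\to(K,\cdot)$ has a representation
\eqref{eq:rank} for $k=1$.
\begin{enumerate}[(a)]
\item If $\K$ is right Noetherian, then it is deferrable.
\item If $\K$ is a division ring, then each finitely generated division subring
is finite-dimensional over its own center.
\item If $\K$ is $\Fin(G)$ or $\mathbb N[G]$ for a group $G$, then $G$ is
locally virtually abelian.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\bar x\bar v=\phi(v)\psi(x)$, with a row $\phi(v)$ and a column $\psi(x)$
of length $d$.

(a) The right module generated by all $\psi(x)$ is generated by finitely many of
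them, say by the $\psi(y)$ with $y\in Y$. Write
$\psi(x)=\sum_y\psi(y)\kappa(y,x)$ and multiply from the left by $\phi(v)$. We
obtain
\begin{equation}\label{eq:simple}
\bar x\bar v=\textstyle\sum_{y\in Y}\bar y\,\bar v\,\kappa(y,x).
\end{equation}
So every morphism is deferrable.

(b) We use a classical argument from the theory of simple rings. Let $D$ be the
division subring generated by the image of $\Delta$, and let $Z$ be its center.
Apply to \eqref{eq:simple} a left $D$-linear projection of $K$ onto $D$. This
shows that the coefficients can be taken in $D$. Choose $Y$ minimal with this
property. Then the functions $v\mapsto\bar y\bar v$ are right linearly
independent over $D$. For $u\in\Delta^*$ and all $v$,
\[\textstyle\sum_y\bar y\bar v\,\kappa(y,x)\,\bar u=\bar x\bar v\bar u=
\sum_y\bar y\bar v\,\bar u\,\kappa(y,x).\]
Thus each $\kappa(y,x)$ commutes with all $\bar u$, and so lies in $Z$. Taking
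$v=\varepsilon$ in \eqref{eq:simple} shows that the $Z$-span of the elements
$\bar x$ is a finite-dimensional algebra. It has no zero divisors, so it is a
division ring, and hence it equals $D$.

(c) Let $H$ be a finitely generated subgroup. Choosing a word for each of its
elements, we get $xv=\phi(v)\psi(x)$ for all $x,v\in H$. Write $v\sim v'$ if
$\phi(v)$ and $\phi(v')$ have the same nonzero coordinates. Define $x\approx x'$
in the same way from $\psi$. Let $v\sim v'$ and $x\approx x'$, and choose $j$
with $\phi_j(v)\psi_j(x)\ne0$. Pick group elements $p,p',r,r'$ in the supports
of $\phi_j(v),\phi_j(v'),\psi_j(x),\psi_j(x')$, respectively. No cancellation is
possible in $\K$, so
\[xv=pr,\qquad xv'=p'r,\qquad x'v=pr',\qquad x'v'=p'r'.\]
Hence $x\,vv'^{-1}x^{-1}=pp'^{-1}=x'\,vv'^{-1}x'^{-1}$, that is, $x'^{-1}x$
commutes with $vv'^{-1}$. Let $A$ be the subgroup generated by all such
$x'^{-1}x$, and $B$ the one generated by all such $vv'^{-1}$. Both equivalences
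have at most $2^d$ classes, so $A$ and $B$ have finite index in $H$. Their
intersection is abelian and has finite index. \qed
\end{proof}

One might hope that the two closure properties of word series characterize the
pop-free semirings in general. They do not.

\begin{proposition}\label{prop:counter}
There is a monoid $H$ such that the recognizable word series over $\Fin(H)$ are
closed under reversal and Hadamard product, but $\Fin(H)$ is not pop-free.
\end{proposition}
\begin{proof}
Let $\Omega_0=\{a,b\}$. Obtain $\Omega_{n+1}$ from $\Omega_n$ by adding new
brackets $\langle_n$, $\rangle_n$ and two new letters $L_n(c)$, $R_n(c)$ for
each $c\in\Omega_n$. For a word $z$, let $\ell_n(z)$ list the arguments $c$ of
its letters $L_n(c)$ from left to right. Let $r_n(z)$ list the arguments of its
letters $R_n(c)$ from right to left. The rewriting rules of \emph{level $n$} are
\[\langle_n\,z\,\rangle_n\ \longrightarrow\ \ell_n(z)\,r_n(z)\qquad
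\text{for nonempty }z\text{ over the letters }L_n(c),R_n(c).\]
They shorten words, and two different redexes never overlap. So each word has a
unique normal form. Let $H$ be the monoid on $\bigcup_n\Omega_n$ presented by
these rules.

\emph{Closure properties.} A recognizable series over $\Fin(H)$ is given by a
nondeterministic finite transducer that reads one letter per transition and has
initial, transition, and final outputs in some $\Omega_n^*$. Take two such
transducers, for $S$ and $T$, with a common $n$. While reading $w$, simulate a
run of the first on $w$ and, backwards, a run of the second on $w^R$. Write the
outputs of the first with letters $L_n(c)$, and the mirrored outputs of the
second with letters $R_n(c)$. Enclose the total output in
$\langle_n\ \rangle_n$ if it is nonempty; this can be guessed and verified. The
resulting transducer computes $w\mapsto S(w)T(w^R)$. For $S\equiv1$ we obtain
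the reversal of $T$. Replacing $T$ by its reversal then gives $S\odot T$.

\emph{Normal forms.} Let $\rho_n$ rewrite all redexes of level $n$ at once. The
right-hand sides are nonempty words over $\Omega_n$, so this creates no redex of
level $\ge n$. Hence normal forms of words over $\Omega_h$ are obtained by
applying $\rho_{h-1},\dots,\rho_0$ in turn.

Consider $\rho_n(u_1\cdots u_s)$ and split each $u_i$ as $u'u''u'''$. Here $u'$
is the part in a redex of level $n$ that begins before $u_i$, and $u'''$ is the
part in one that begins in $u_i$ and ends after it. Then
$\rho_n(u_1\cdots u_s)$ is a concatenation, in some order, of the $5s$ words
\[\ell_n(u'),\quad r_n(u'),\quad\rho_n(u''),\quad\ell_n(u'''),\quad r_n(u''').\]
The word $u'$ is empty, or all of $u_i$, or ends at the first $\rangle_n$. The
word $u'''$ is empty or begins at the last $\langle_n$. So the five words of
$u_i$ belong to a set of at most $30$ words determined by $u_i$ alone.
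Iterating, we obtain for each $U\in\Omega_h^*$ a set $P(U)$ of at most $30^h$
words such that the normal form of any product $UV$ is a concatenation of at
most $s=2\cdot5^h$ words from $P(U)\cup P(V)$.

\emph{Pop weights are needed.} Suppose that $\Fin(H)$ is pop-free, and apply
Lemma~\ref{lem:rank}(a) to $\bar a=\{a\}$ and $\bar b=\{b\}$. Choose $h$ such
that $R$ involves only letters of $\Omega_h$, and then choose $k$ with $2k>3s$.
For $\vec n,\vec m\in\{1,\dots,N\}^k$, put $v_i=a^{n_i}$ and $x_i=b^{m_i}$. The
left-hand side of \eqref{eq:rank} is $\{z\}$, where
$z=b^{m_k}a^{n_k}\cdots b^{m_1}a^{n_1}$ is in normal form.

From each nonempty set $\phi_j(\vec v)$ choose an element, represented by a word
$U\in\Omega_h^*$, and let $P_{\vec n}$ be the union of the corresponding sets
$P(U)$. Define $P'_{\vec m}$ likewise from the $\psi_j(\vec x)$. Both sets have
at most $d\,30^h$ elements. By \eqref{eq:rank}, $z$ is a concatenation of at
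most $s$ words from $P_{\vec n}\cup P'_{\vec m}$.

The word $z$ has $2k-1\ge3s$ changes of letter, so one of these pieces contains
at least three. That piece contains a complete run of $a$'s and a complete run
of $b$'s of $z$, and it has at most $2k$ runs. Therefore some $m_i$ lies in a
set of at most $2kd\,30^h$ numbers determined by $\vec n$, or the same holds
with $\vec n$ and $\vec m$ exchanged. This is true for a fraction of at most
$4k^2d\,30^h/N$ of the pairs $(\vec n,\vec m)$. For large $N$ we have a
contradiction. \qed
\end{proof}

We can now state our second main result.

\begin{theorem}\label{thm:semirings}
Consider the following statements about a semiring $\K$.
\begin{enumerate}[(i)]
\item $\K$ is deferrable.
\item Over every OP alphabet, the wOPA and the restricted sentences of
$\MSO(\K)$ define the same series.
\item The recognizable word series are closed under reversal.
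\item The recognizable word series are closed under Hadamard product.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item Statement (i) always implies (ii), (iii), and (iv). Under (i), every
$\prod$-restricted sentence of $\MSOch(\K)$ defines a strictly regular series.
\item If $\K$ is right Noetherian, the four statements are equivalent. For a
division ring, they hold iff each finitely generated division subring is
finite-dimensional over its center.
\item If $\K$ is $\Fin(G)$ or $\mathbb N[G]$ for a group $G$, the four
statements are equivalent, and they hold iff $G$ is locally virtually abelian.
\item In general, (iii) and (iv) together do not imply (ii).
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (ii) says that $\K$ is pop-free. So (i) implies (ii) by
Proposition~\ref{prop:defer}, and it implies (iv) by the same proposition and
Lemma~\ref{lem:linear}. Proposition~\ref{prop:defer} also handles an arbitrary
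$\otimes$ in the induction of Proposition~\ref{prop:toaut}, which proves the
assertion on $\prod$-restricted sentences.

Next, (ii) implies (iii). Over a linear OP alphabet, a recognizable series is
$h(\langle f,1\rangle\cap L)$ for a regular language $L$, by
Lemma~\ref{lem:linear} and Theorem~\ref{thm:nivat}. Its reversal is the regular
series $h(\langle1,f\rangle\cap L^R)$. By (ii) and Lemma~\ref{lem:linear}, this
series is recognizable.

By Lemma~\ref{lem:rank}, each of (ii), (iii), (iv) implies the hypothesis of
Proposition~\ref{prop:converse}. That proposition and
Proposition~\ref{prop:examples}(a),(b) give parts 2 and 3; note that $\Fin(G)$
is the group semiring over the Boolean semiring. Part 4 is
Proposition~\ref{prop:counter}. \qed
\end{proof}

For instance, the original logic describes all wOPA over the quaternions, over
tropical matrices, and over the finite subsets of the infinite dihedral group.
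It fails to do so over the finite subsets of the discrete Heisenberg group.

Commutativity is an identity, so it is natural to ask which other identities
would do. For algebras over an infinite field there is a complete answer. The
dichotomy in the proof is of a kind familiar from the theory of polynomial
identities.

\begin{theorem}\label{thm:engel}
Let $\mathfrak V$ be a variety of associative unital algebras over an infinite
field $F$. All members of $\mathfrak V$ are pop-free iff $\mathfrak V$ satisfies
an Engel identity.
\end{theorem}
\begin{proof}
Sufficiency follows from Propositions~\ref{prop:examples}(c)
and~\ref{prop:defer}. For necessity, let $\K$ be the free algebra of
$\mathfrak V$ on $a,b$. Since $F$ is infinite, $\K$ is graded by the degree in
$b$. Its component of degree one is $F[s,t]/J$ for an ideal $J$, where $s^it^j$
stands for $a^iba^j$.

Suppose $J\ne0$. The substitutions $a\mapsto\alpha a+\beta$, for
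$\alpha,\beta\in F$, show that $J$ is stable under
$(s,t)\mapsto(\alpha s+\beta,\alpha t+\beta)$. If $J$ had a zero $(s_0,t_0)$
with $s_0\ne t_0$ over the algebraic closure, all points
$(\alpha s_0+\beta,\alpha t_0+\beta)$ would be zeros. They are Zariski dense,
contrary to $J\ne0$. By the Nullstellensatz, $(t-s)^n\in J$ for some $n$. This
is an Engel identity.

Suppose $J=0$. Then the components of degree zero and one are the polynomial
rings $F[a]$ and $F[s,t]$. Over the linear OP alphabet $\{c\}$, consider the
series $c^n\mapsto a^nba^n$, a variant of the example in \cite{DDMP}. It is
regular: give the last push the weight $ab$ and all other moves the weight $a$.
If it were strictly regular, Lemma~\ref{lem:linear} would give
$a^nba^n=\lambda\mu^n\gamma$ for all $n\ge1$.

Let the subscripts $0$ and $1$ denote homogeneous components, and put
$G(s)=(1-z\mu_0(s))^{-1}$. The component of degree one of
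$\sum_{n\ge0}z^n\lambda\mu^n\gamma$ is
\[\lambda_1G(t)\gamma_0(t)+z\,\lambda_0(s)G(s)\mu_1G(t)\gamma_0(t)+
\lambda_0(s)G(s)\gamma_1.\]
This is a rational function with denominator $P(s,z)P(t,z)$, where
$P(s,z)=\det(1-z\mu_0(s))\neq0$. On the other hand, it differs from $1/(1-stz)$
by a polynomial. So the irreducible polynomial $1-stz$ divides $P(s,z)$ or
$P(t,z)$. This is impossible, since neither involves both $s$ and $t$. Hence
$\K$ is not pop-free. \qed
\end{proof}

\section{Conclusion}
The B\"uchi and Nivat theorems for wOPA hold with no hypothesis on the semiring
or on the pop weights, once the logic may multiply along chains. The logic
without this operation is insufficient even when all its restrictions are
lifted. It does suffice over deferrable semirings, and this range is exact among
right Noetherian semirings and the group semirings $\Fin(G)$ and $\mathbb N[G]$.

We have not found an algebraic criterion for pop-freeness that is valid for
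every semiring. By Proposition~\ref{prop:counter}, closure of word series under
reversal and Hadamard product is not such a criterion. We also leave open which
identities of general semirings can replace commutativity, and whether chain
products lead to a B\"uchi theorem for wOPA on infinite words.

\begin{thebibliography}{99}
\bibitem{AM09} Alur, R., Madhusudan, P.: Adding nesting structure to words.
J. ACM 56(3) (2009)

\bibitem{Boj18} Boja\'nczyk, M.: Polyregular functions. arXiv:1810.08760 (2018)

\bibitem{Bue60} B\"uchi, J.R.: Weak second-order arithmetic and finite automata.
Z. Math. Logik Grundlagen Math. 6, 66--92 (1960)

\bibitem{DDMP} Droste, M., D\"uck, S., Mandrioli, D., Pradella, M.: Weighted
operator precedence languages. arXiv:1702.04597 (2017). Conference version in:
MFCS 2017, LIPIcs 83, 31:1--31:15

\bibitem{DG07} Droste, M., Gastin, P.: Weighted automata and weighted logics.
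Theor. Comput. Sci. 380, 69--86 (2007)

\bibitem{DHV15} Droste, M., Heusel, D., Vogler, H.: Weighted unranked tree
automata over tree valuation monoids and their characterization by weighted
logics. In: CAI 2015, LNCS 9270 (2015)

\bibitem{Floyd63} Floyd, R.W.: Syntactic analysis and operator precedence.
J. ACM 10(3), 316--333 (1963)

\bibitem{LMPP15} Lonati, V., Mandrioli, D., Panella, F., Pradella, M.: Operator
precedence languages: their automata-theoretic and logic characterization.
SIAM J. Comput. 44(4), 1026--1088 (2015)

\bibitem{Mat10} Mathissen, C.: Weighted logics for nested words and algebraic
formal power series. Log. Methods Comput. Sci. 6(1) (2010)

\bibitem{NM23} Nevatia, D., Monmege, B.: An automata theoretic characterization
of weighted first-order logic. arXiv:2307.14707 (2023)

\bibitem{Niv68} Nivat, M.: Transductions des langages de Chomsky.
Ann. Inst. Fourier 18, 339--455 (1968)

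\bibitem{Sch61} Sch\"utzenberger, M.P.: On the definition of a family of
automata. Inf. Control 4, 245--270 (1961)

\bibitem{Shi57} Shirshov, A.I.: On rings with identity relations.
Mat. Sb. 43(85), 277--283 (1957)
\end{thebibliography}
\end{document}
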